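\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exam}[lem]{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}
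\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}

\title[Lipschitz classification of self-affine sponges]{Branching polynomials and the Lipschitz classification of self-affine Sierpi\'nski sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a self-affine Sierpi\'nski sponge with expanding matrix $\diag(n_1,\dots,n_d)$ we attach explicit Laurent polynomials $P_1,\dots,P_d$ and the formal product $\prod_j P_j^{1/\log n_j}$. We first show that the non-constant part of this product is a Lipschitz invariant of arbitrary sponges. We then show that the whole product is a complete Lipschitz invariant for perfectly disconnected sponges with matching contacts. This class contains every sponge which is strongly separated together with its major projections, and every perfectly disconnected sponge with uniform fibres. The sponges being compared may have any two ambient dimensions and any two expanding matrices.
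\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Fix integers $d\ge1$ and $2\le n_1<\dots<n_d$, put $\Lambda=\diag(n_1,\dots,n_d)$, and choose a non-empty digit set $\D\subset\prod_{j=1}^d\{0,\dots,n_j-1\}$. The compact set
\begin{equation}\label{sponge}
E=\Big\{\sum_{i\ge1}\Lambda^{-i}\omega_i:\ \omega_i\in\D\Big\}
\end{equation}
is a \emph{self-affine Sierpi\'nski sponge} \cite{KP}, or a \emph{sponge} for short. The planar sponges are the Bedford--McMullen carpets. Write $\pi_j(x)=(x_1,\dots,x_j)$. The \emph{major projections} $\pi_j(E)$, $1\le j<d$, are again sponges, with digit sets $\D_j=\pi_j(\D)$. Two metric spaces are \emph{Lipschitz equivalent}, written $E\sim E'$, if there is a bi-Lipschitz bijection between them.

The classification problem is to read off from the digit sets whether $E\sim E'$. For carpets it was posed by Rao, Ruan and Wang \cite{RRW} and by Banaji and Kolossv\'ary \cite{BK}. Li, Li and Miao \cite{LLM} found a sufficient condition. Rao, Yang and Zhang \cite{RYZ} showed that the multifractal spectrum of the uniform Bernoulli measure is an invariant of totally disconnected carpets, and the topological assumption was removed in \cite{BK}. Further obstructions appear in \cite{RXZ}. Yang and Zhang \cite{YZ} classified the totally disconnected carpets with a vacant row and uniform fibres. For $d\ge3$ we know of no classification theorem. What is available is a list of invariants: the various dimensions, the box-counting measure of \cite{HRWX}, and the maximal power law and perfect disconnectedness of Zhang and Huang \cite{ZH}. In this paper we construct an invariant which, for a large class of sponges in every dimension, is complete.

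By a \emph{tree} we mean a non-empty finite ultrametric space of diameter less than $1$, taken up to isometry. The product $ST$ of two trees carries the maximum metric, and for $a>0$ the tree $T^{(a)}$ is obtained by raising the metric of $T$ to the power $a$. In Section 2 we show that trees generate an abelian group $\G$ under this product, and that $\G$ is totally ordered by a lexicographic rule. We write $[x]$ for the monomial of the group ring $\Z[\G]$ corresponding to $x\in\G$.

The digit set of $E$ becomes a tree $T_E$ if two digits are put at distance $1/n_j$ when $j$ is the first coordinate in which they differ. For $v\in\D_j$, $0\le j\le d$, let $T_v=\D\cap\pi_j^{-1}(v)$ with the induced metric; here $\D_0=\{v_0\}$ is a single point and $T_{v_0}=T_E$. The \emph{children} of $v\in\D_{j-1}$ are the elements of $\D_j$ which project to $v$. Put $\la_j=\log n_j$.

\begin{defn}[Branching product]\label{def:P}
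For $j=1,\dots,d$, let $v_j$ be a child of $v_{j-1}$ for which $T_{v_j}$ is largest. The \emph{branching polynomials} and the \emph{branching product} of $E$ are
\[
P_j=\sum_{w\text{ child of }v_{j-1}}\big[(T_w/T_{v_j})^{(1/\la_j)}\big]\in\Z[\G],
\qquad
\cP(E)=\prod_{j=1}^dP_j^{\,1/\la_j}.
\]
\end{defn}

The last product is formal. The branching polynomials of two sponges lie in a common ring of Laurent polynomials over $\Z$ in finitely many variables. For an irreducible element $P$ of this ring put
\[
\ord_P\cP(E)=\sum_{j=1}^d\frac{\ord_PP_j}{\log n_j},
\]
where $\ord_PP_j$ is the multiplicity of $P$ in $P_j$. Then $\cP(E)=\cP(E')$ means that these numbers agree for all $P$. This is a finite system of linear equations, with integer coefficients, in the numbers $1/\log n_j$ and $1/\log n'_j$. Up to units, an irreducible element is either a prime number or has at least two terms; in the second case we call it \emph{non-constant}.

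Our first result needs no separation or topological assumption.

\begin{thm}\label{thm:rigid}
Let $E\subset\R^d$ and $E'\subset\R^{d'}$ be arbitrary sponges. If $E\sim E'$, then $\ord_P\cP(E)=\ord_P\cP(E')$ for every non-constant irreducible $P$.
\end{thm}

For a carpet, $P_2$ is the largest number of digits in a fibre, and $P_1$ lists the sizes of all fibres divided by the largest one. In this case Theorem \ref{thm:rigid}, together with the box dimension, amounts to the invariant of \cite{RYZ,BK}.

Definition \ref{def:P} applies to any tree $T$ and gives a product $\cP(T)$. The \emph{symbolic sponge} of $T$ is the space
\[
X(T)=\prod_{i\ge1}T^{(i)}
\]
with the supremum metric.

\begin{thm}\label{thm:tree}
Let $T$ and $T'$ be trees. Then $X(T)\sim X(T')$ if and only if $\cP(T)=\cP(T')$.
\end{thm}

Following \cite{ZH}, we call $E$ \emph{perfectly disconnected} if there is $M_0$ such that, for $0<\delta<\diam E$, every chain in $E$ with steps at most $\delta$ has diameter at most $M_0\delta$. By \cite[Theorem 1.3]{ZH}, a sponge which is not contained in a face of the unit cube has this property exactly when it and all its major projections are totally disconnected. A word in $\D_j^k$ determines a \emph{cylinder} of $\pi_j(E)$, namely the set of points having an expansion which begins with that word.

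\begin{defn}[Matching contacts]
The sponge $E$ has \emph{matching contacts} if the following holds for $1\le j<d$ and $k\ge1$: whenever the cylinders of $\pi_j(E)$ given by $u_1\cdots u_k$ and $w_1\cdots w_k$ intersect, $T_{u_i}$ is isometric to $T_{w_i}$ for every $i$.
\end{defn}

The following classification is the main result of the paper.

\begin{thm}\label{thm:main}
Let $E\subset\R^d$ and $E'\subset\R^{d'}$ be perfectly disconnected sponges with matching contacts. Then $E\sim E'$ if and only if $\cP(E)=\cP(E')$.
\end{thm}

\begin{remark}
The hypotheses hold whenever $E$ and its major projections satisfy the strong separation condition. For example, this is so if $\D\subset\prod_j\{0,\dots,n_j-2\}$. They also hold for every perfectly disconnected sponge with \emph{uniform fibres}, meaning that the number of children of $v\in\D_j$ depends only on $j$. Thus Theorem \ref{thm:main} includes the classification in \cite{YZ}.

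Some assumption on contacts is needed. The paper \cite{RYZ} exhibits two totally disconnected carpets, with fibre sequences $(3,2,1,0)$ and $(3,1,0,2)$, which have the same tree but are not Lipschitz equivalent. Also, prime numbers cannot be included in Theorem \ref{thm:rigid}, since the unit square is a sponge on every grid.
\end{remark}

On most grids the criterion takes a simpler form. Let $b_j$ be the greatest common divisor of the numbers
\[
\#\{w:\ w\text{ is a child of }v,\ T_w\text{ is isometric to }S\},
\]
where $v$ runs over $\D_{j-1}$ and $S$ over all trees. Dividing these multiplicities by $b_j$, for every $j$, gives a smaller tree, which we call the \emph{core} of $E$.

\begin{coro}\label{cor:core}
Let $E$ and $E'$ have the same expanding matrix, and suppose that the ratios $\la_l/\la_j$ $(j<l)$ are pairwise distinct.

\emph{(i)} If $E\sim E'$, then their cores are isometric.

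\emph{(ii)} If both are perfectly disconnected with matching contacts, then $E\sim E'$ if and only if their cores are isometric and $\sum_j\ord_p(b_j/b'_j)/\la_j=0$ for every prime $p$.
\end{coro}

The condition on the ratios is automatic in the plane. From dimension three on it can fail, and then a polynomial factor, even one with negative coefficients, can move from one coordinate to another. See Example \ref{ex:res}.

\begin{coro}\label{cor:cancel}
Let $E$, $E'$ and $F$ be perfectly disconnected sponges with matching contacts. If $E\times F\sim E'\times F$, or if $E^k\sim(E')^k$ for some $k\ge1$, then $E\sim E'$.
\end{coro}

Section 2 develops the algebra of trees. Theorems \ref{thm:rigid}, \ref{thm:tree} and \ref{thm:main} are proved in Sections 3, 4 and 5. Section 6 contains the proofs of the corollaries and the example.

\section{\textbf{Trees and branching polynomials}}

In an ultrametric space, a \emph{$t$-ball} is an open ball of radius $e^{-t}$. The \emph{times} of a tree are the numbers $-\log r$, where $r$ runs over its non-zero distances. Let $\M$ be the commutative monoid of all trees. For $\cL\subset(0,\infty)$, let $\M(\cL)$ consist of the trees whose times lie in $\cL$.

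For finite $\cL$ we order $\M(\cL)$ by induction on $\#\cL$. If $\cL$ is empty, the only tree is a point. Otherwise let $\la=\min\cL$ and put
\[
\sigma(T)=\sum_B[B]\in\Z[\M(\cL\setminus\{\la\})],
\]
where $B$ runs over the $\la$-balls of $T$. Distinct $\la$-balls are at distance exactly $e^{-\la}$, so $\sigma(T)$ determines $T$. Moreover $\sigma(ST)=\sigma(S)\sigma(T)$. Declare $T>T'$ if the largest monomial of $\sigma(T)-\sigma(T')$ has a positive coefficient.

\begin{lem}\label{lem:order}
This defines a total order on $\M$, independent of the choice of $\cL$. If $T>T'$, then $ST>ST'$ and $T^{(a)}>T'^{(a)}$ for all $S\in\M$ and $a>0$.
\end{lem}

\begin{proof}
We use induction on $\#\cL$. The order on $\M(\cL)$ is clearly total. By the induction hypothesis, leading terms multiply in $\Z[\M(\cL\setminus\{\la\})]$. Hence $\sigma(S)(\sigma(T)-\sigma(T'))$ has a positive leading coefficient, that is, $ST>ST'$.

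Now add one time to $\cL$. If it is smaller than $\la$, the new $\sigma(T)$ is $[T]$, so the order is unchanged. If it is larger, the order is unchanged by the induction hypothesis. Finally, the definition is unaffected when all times are multiplied by $a$.
\end{proof}

Thus $\M$ is cancellative, and its group of fractions $\G$ is totally ordered, hence torsion free. The maps $x\mapsto x^{(a)}$ are automorphisms of the ordered group $\G$. Let $\G(\cL)$ be the subgroup generated by $\M(\cL)$, and write $\M_{>t}$ and $\G_{>t}$ when $\cL=(t,\infty)$.

Given a tree $T$, choose $\la_1<\dots<\la_d$ including all its times, and put $\la_0=0$. A \emph{vertex $v$ of level $j$} is a $\la_j$-ball of $T$; regarded as a tree it is denoted by $T_v$. Its children are the vertices of level $j+1$ inside it. For $T_E$ this agrees with the notation of Section 1. Define $P_j$ by Definition \ref{def:P}, and let
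\[
\cP(T)=\sum_jP_j\otimes\la_j^{-1}\in K^\times\otimes_\Z\R,
\]
where $K$ is the fraction field of the domain $\Z[\G]$. We write this group multiplicatively. An unnecessary time $\la_j$ contributes $P_j=1$, so $\cP(T)$ depends only on $T$.

Call a polynomial \emph{normalized} if its largest monomial is $[1]$ and has a positive coefficient. Each $P_j$ is normalized, has non-negative coefficients, and belongs to $\Z[\G_{>1}]$. When comparing two trees, we fix a finitely generated subgroup $H\subset\G_{>1}$ containing all monomials of their branching polynomials. Then $H\cong\Z^r$, and $\Z[H]$ is a unique factorization domain with units $\pm[x]$. Each normalized element of $\Z[H]$ is uniquely a product of normalized irreducibles. These irreducibles are multiplicatively independent, so $\cP(T)=\cP(T')$ if and only if all the orders $\ord_P$ agree, as stated in Section 1.

A non-zero $P\in\Z[\G_{>1}]$ with non-negative coefficients defines an element $\tr P$ of $\G$ as follows. Choose $S\in\M_{>1}$ such that $[S]P=[B_1]+\dots+[B_k]$ with $B_i\in\M_{>1}$. Let $B$ be the tree formed by placing $B_1,\dots,B_k$ at mutual distance $e^{-1}$, and put $\tr P=B/S$. As $\sigma$ is multiplicative, this is independent of $S$, and $\tr{PQ}=\tr P\tr Q$.

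\begin{lem}\label{lem:factor}
For all trees $S$ and $T$ we have $\cP(ST)=\cP(S)\cP(T)$. Moreover,
\begin{equation}\label{factor}
T=\prod_{j=1}^d\tr{P_j}^{(\la_j)}.
\end{equation}
\end{lem}

\begin{proof}
Use a common list of times for $S$ and $T$. The children of a product of vertices are the products of their children, and by Lemma \ref{lem:order} a product of largest children is largest. So each $P_j$ is multiplicative. By definition $\tr{P_j}^{(\la_j)}=T_{v_{j-1}}/T_{v_j}$. Since $T_{v_d}$ is a point, the product in \eqref{factor} telescopes to $T$.
\end{proof}

Finally we describe the balls of $X(T)$. For $t\ge0$ put $k_j(t)=\lfloor t/\la_j\rfloor$, with $k_0=\infty$ and $k_{d+1}=0$. The $t$-balls of $X(T)$ are the sets
\begin{equation}\label{ball}
Q=\prod_{i\ge1}T_{u_i}^{(i)},\qquad u_i\text{ a vertex of level $j$ when }k_{j+1}(t)<i\le k_j(t).
\end{equation}
When $t$ increases by a bounded amount, only boundedly many $u_i$ are refined. In particular, the number of $(t+c)$-balls in a $t$-ball is bounded in terms of $c$ and $T$.

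\section{\textbf{Proof of Theorem \ref{thm:rigid}}}

We count balls by nested $\ell^q$ norms. Nested sums with particular exponents occur in the dimension formulas of Kenyon and Peres \cite{KP} and Olsen \cite{Olsen}. Here the exponent is an arbitrary step function of the scale, and this freedom is what allows us to recover the polynomials.

Let $\theta:(0,\infty)\to[0,\infty)$ be a function. Put $Z_\theta(T)=1$ if $T$ is a point. Otherwise let $\la$ be the least time of $T$ and put
\begin{equation}\label{norm}
Z_\theta(T)=\Big(\sum_BZ_\theta(B)^{1/\theta(\la)}\Big)^{\theta(\la)},
\end{equation}
where $B$ runs over the $\la$-balls. When $\theta(\la)=0$ this is read as a maximum. The formula is trivially true for smaller $\la$ as well. By induction $Z_\theta(ST)=Z_\theta(S)Z_\theta(T)$. Hence
\[
F_x(\theta)=\log Z_\theta(x)
\]
is defined for $x\in\G$ and is additive in $x$. It is a continuous function of finitely many values $\theta(\la)$, is real analytic where these are positive, and vanishes at $\theta=0$. Also $F_{x^{(s)}}(\theta)=F_x(\theta(s\,\cdot))$.

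\begin{lem}\label{lem:inj}
If $x\ne1$, then $F_x$ does not vanish identically on positive functions $\theta$.
\end{lem}

\begin{proof}
Let $T,T'\in\M(\cL)$ satisfy $F_T=F_{T'}$, with $\cL$ finite. We prove $T=T'$ by induction on $\#\cL$. Let $\la=\min\cL$. By the induction hypothesis and analyticity, we can fix positive values of $\theta$ on $\cL\setminus\{\la\}$ so that non-isometric $\la$-balls $B$ of the two trees have different values $F_B(\theta)$. Setting $\theta(\la)=1/q$ gives
\[
\sum_{B\subset T}e^{qF_B(\theta)}=\sum_{B\subset T'}e^{qF_B(\theta)}\qquad(q>0).
\]
Exponentials are linearly independent, so $\sigma(T)=\sigma(T')$.
\end{proof}

Call $\theta$ a \emph{profile} if there are $0=s_0<s_1<\dots<s_k$ such that $\theta$ is a positive constant $\theta_l$ on each $(s_{l-1},s_l]$ and vanishes on $(s_k,\infty)$. For a profile $\theta$ define
\[
\Phi_T(\theta)=\int_0^\infty F_T(\theta(s\,\cdot))\,ds .
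\]
The integrand is a step function with bounded support.

We say that a metric space $E$ is \emph{modelled} on $T$ if there is a surjection $\Pi:X(T)\to E$ with the following two properties, uniformly in $t\ge0$. The image of each $t$-ball has diameter $O(e^{-t})$. For each $C$, a set of diameter at most $Ce^{-t}$ meets the images of only boundedly many $t$-balls. Being modelled on $T$ is preserved by Lipschitz equivalence, and $X(T)$ is modelled on $T$.

A sponge $E$ is modelled on $T_E$ by the coding map $\Pi(\omega)=\sum_i\Lambda^{-i}\omega_i$. Indeed, the image of a $t$-ball lies in a box of the grid with side lengths
\begin{equation}\label{sides}
n_j^{-k_j(t)}\in[e^{-t},n_de^{-t}],\qquad 1\le j\le d,
\end{equation}
and different $t$-balls correspond to different boxes.

\begin{lem}\label{lem:Phi}
If a metric space is modelled on both $T$ and $T'$, then $\Phi_T=\Phi_{T'}$.
\end{lem}

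\begin{proof}
Fix a profile $\theta$ and a large number $N$. Put $z_k(Q)=1$ for each $Ns_k$-ball $Q$ of $X(T)$. For an $Ns_{l-1}$-ball $Q$ put
\[
z_{l-1}(Q)=\Big(\sum_{R\subset Q}z_l(R)^{1/\theta_l}\Big)^{\theta_l},
\]
where $R$ runs over $Ns_l$-balls. Consecutive norms with the same exponent in \eqref{norm} combine into one. Therefore $z_0(X(T))=Z_{\theta(\cdot/N)}(T^{(1)}\cdots T^{(m)})$ for large $m$, and
\begin{equation}\label{riemann}
\log z_0(X(T))=\sum_{i\ge1}F_T\big(\theta(\tfrac iN\,\cdot)\big)=N\Phi_T(\theta)+O(1).
\end{equation}
The same applies to $T'$.

Write $Q\approx Q'$ if $Q\subset X(T)$ and $Q'\subset X(T')$ are $Ns_l$-balls whose images meet. Each ball is related to at least one and at most $M$ balls, where $M$ is independent of $N$. We claim that
\[
z_l(Q)\le C_l\max_{Q'\approx Q}z_l(Q'),
\]
with $C_l$ independent of $N$. This is clear for $l=k$. Assume it for $l$, and put $q=1/\theta_l$. Related balls have related parents, so
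\[
z_{l-1}(Q)^q\le C_l^q\sum_{R\subset Q}\sum_{R'\approx R}z_l(R')^q
\le C_l^qM\sum_{Q'\approx Q}z_{l-1}(Q')^q .
\]
The claim follows with $C_{l-1}=C_lM^{2\theta_l}$. Taking $l=0$ and letting $N\to\infty$ in \eqref{riemann}, we get $\Phi_T(\theta)\le\Phi_{T'}(\theta)$. By symmetry equality holds.
\end{proof}

\begin{prop}\label{prop:rigid}
If $\Phi_T=\Phi_{T'}$, then $\ord_P\cP(T)=\ord_P\cP(T')$ for every non-constant irreducible $P\in\Z[H]$.
\end{prop}

\begin{proof}
Let $P$ run over the normalized irreducible factors of the branching polynomials of $T$ and $T'$, and put $c_P=\ord_P\cP(T)-\ord_P\cP(T')$. For $P=\sum_xa_x[x]$ define
\[
F_P(\theta)=\theta(1)\log\Big|\sum_xa_xe^{F_x(\theta)/\theta(1)}\Big|
\]
if $\theta(1)>0$, and $F_P(\theta)=0$ otherwise. The substitution $[x]\mapsto e^{F_x(\theta)/\theta(1)}$ is a ring homomorphism, and $P$ divides a non-zero polynomial with non-negative coefficients. So the sum does not vanish. For a profile $\theta$, formula \eqref{norm} gives $F_{\tr{P_j}}(\theta)=\sum_P(\ord_PP_j)F_P(\theta)$. By \eqref{factor} and a change of variable, the hypothesis becomes
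\begin{equation}\label{zero}
\int_0^\infty G(\theta(s\,\cdot))\,ds=0\quad\text{for every profile }\theta,
\qquad\text{where } G=\sum_Pc_PF_P .
\end{equation}

Let $\cS$ be the set of non-constant $P$ with $c_P\ne0$, and suppose that $\cS\neq\emptyset$. Choose a finite set $\cR\subset[1,\infty)$ with $1\in\cR$ and $H\subset\G(\cR\setminus\{1\})$. We regard $G$ and the $F_x$, $x\in H$, as functions of the variables $u_\rho=\theta(\rho)$, $\rho\in\cR$. Each member of $\cS$ has a monomial $x\ne1$, and $F_x$ is non-constant by Lemma \ref{lem:inj}. Let $R>1$ be the largest index such that $F_{x_0}$ depends on $u_R$ for some monomial $x_0$ of some $P_0\in\cS$. For a prime $P$, the function $F_P$ depends on $u_1$ only. Thus $G$ depends only on the $u_\rho$ with $\rho\le R$.

We first show that
\begin{equation}\label{mixed}
\frac{\partial^2G}{\partial u_1\partial u_R}=0\quad\text{on }(0,\infty)^{\cR}.
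\end{equation}
Fix a small $\varepsilon>0$. Let $\theta_u$ be the profile which equals $u_\rho$ on $(\rho,(1+\varepsilon)\rho]$ for each $\rho\in\cR$, equals $1$ elsewhere on $(0,2\max\cR]$, and vanishes beyond. For a given $s$, the number $G(\theta_u(s\,\cdot))$ can depend on both $u_1$ and $u_R$ only if
\[
s\rho\in(1,1+\varepsilon]\quad\text{and}\quad s\rho'\in(R,(1+\varepsilon)R]
\]
for some $\rho,\rho'\in\cR\cap[1,R]$. For small $\varepsilon$ this forces $\rho=1$ and $\rho'=R$. Then $s\in(1,1+\varepsilon]$, and on this interval $G(\theta_u(s\,\cdot))=G(u)$. So \eqref{zero} expresses $\varepsilon G(u)$ as the sum of a function independent of $u_1$ and a function independent of $u_R$. This proves \eqref{mixed}.

The group $H$ is countable. By Lemma \ref{lem:inj} and analyticity we can therefore fix positive values $u_\rho$, $\rho>1$, at which $x\mapsto F_x$ is injective on $H$ and
\[
\chi(x_0)\ne0,\qquad\text{where }\chi(x)=\partial F_x/\partial u_R .
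\]
As $\chi:H\to\R$ is a homomorphism, $D[x]=\chi(x)[x]$ defines a derivation of $\R[H]$. With $q=1/u_1$, the derivative $\partial F_P/\partial u_R$ is the value of $DP/P$ under the substitution $[x]\mapsto e^{qF_x}$. By \eqref{mixed}, the value of $\sum_{P\in\cS}c_P\,DP/P$ is a constant $c$ independent of $q$. The functions $q\mapsto e^{qF_x}$ are linearly independent. After clearing denominators we conclude that
\[
\sum_{P\in\cS}c_P\frac{DP}{P}=c
\]
in the fraction field of $\R[H]$.

Distinct members of $\cS$ are coprime in $\Q[H]$, hence in $\R[H]$. It follows that $P_0$ divides $DP_0$. The Newton polytope of $DP_0$ is contained in that of $P_0$, and Newton polytopes add under multiplication. So the quotient is a real number, which means that $\chi$ is constant on the monomials of $P_0$. But $1$ and $x_0$ are both monomials of $P_0$, and $\chi(1)=0\ne\chi(x_0)$. This contradiction shows that $\cS$ is empty.
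\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rigid}}]
If $E\sim E'$, then $E$ is modelled on both $T_E$ and $T_{E'}$. Apply Lemma \ref{lem:Phi} and Proposition \ref{prop:rigid}.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:tree}}}

We begin with sufficiency. The irreducible factors of the branching polynomials need not correspond to trees, so we cannot just rearrange factors of $X(T)$. Instead we move all the times by a bounded amount, in such a way that the two spaces become isometric.

If $w:\cL\to(0,\infty)$ is non-decreasing, replacing each distance $e^{-\la}$ by $e^{-w(\la)}$ turns a tree $T\in\M(\cL)$ into a tree $w(T)$. This operation respects products, so it extends to a homomorphism $w:\G(\cL)\to\G$.

\begin{prop}\label{prop:suff}
If $\cP(T)=\cP(T')$, then $X(T)\sim X(T')$.
\end{prop}

\begin{proof}
Let $\cL_0$ be the set of all $\la_j$ and $\la'_j$. Let $\cR$ be the set of all ratios $\la_l/\la_j$ and $\la'_l/\la'_j$ with $l\ge j$, and put $\cL=\{\la\rho:\la\in\cL_0,\ \rho\in\cR\}$. Then $\tr{P_j}$ and $\tr{P'_j}$ belong to $\G(\cR)$. Let $\Gamma_0\subset\Gamma$ be the additive groups generated by the reciprocals of the elements of $\cL_0$ and of $\cL$, respectively. Applying a homomorphism $\Delta:\Gamma_0\to\Z$ to the equations $\ord_P\cP(T)=\ord_P\cP(T')$, we obtain
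\begin{equation}\label{integer}
\prod_jP_j^{\,\Delta(1/\la_j)}=\prod_j(P'_j)^{\Delta(1/\la'_j)} .
\end{equation}

\emph{Step 1. Choice of the new times.}
Choose a $\Z$-basis $\beta_1,\dots,\beta_r$ of $\Gamma$. For $t>0$ let $L_t:\Gamma\to\Z$ be the homomorphism with $L_t(\beta_l)=\lfloor t\beta_l\rfloor$. There is $C>0$ such that
\begin{equation}\label{round}
|L_t(1/\la)-t/\la|\le C\qquad(\la\in\cL,\ t>0).
\end{equation}
Put $A=2C\max\cL_0$ and $R=\max\cR$. We claim that, for large $\tau$, there are numbers $t_m\in[m\tau,(m+\frac12)\tau]$, $m\ge1$, such that
\begin{equation}\label{apart}
|t_m/\rho-t_{m'}/\rho'|>A\qquad\text{whenever }(m,\rho)\ne(m',\rho'),\quad\rho,\rho'\in\cR.
\end{equation}
For $m=m'$ this holds as soon as $\tau$ is large. Suppose that the $t_{m'}$ with $m'<m$ have been chosen. For fixed $\rho,\rho'$, condition \eqref{apart} excludes intervals of length at most $2AR$ centred at the points $\rho t_{m'}/\rho'$. These points are at least $\tau/(2R)$ apart. So, if $\tau>4AR$, at most $2R+1$ of the intervals meet $[m\tau,(m+\frac12)\tau]$. The total excluded length is thus bounded independently of $\tau$ and $m$, and the claim follows.

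We also take $\tau$ so large that, for $t\ge\tau$, the number $L_t(1/\la)$ is positive and decreasing in $\la\in\cL$. For $i\ge1$ define
\[
w_i(\la)=\min\{t_m:\ i\le L_{t_m}(1/\la)\},\qquad\la\in\cL .
\]
Each $w_i$ is non-decreasing. By \eqref{round}, $|w_i(\la)-i\la|$ is bounded uniformly in $i$ and $\la$. Hence the identity maps give
\[
X(T)\sim Y:=\prod_{i\ge1}w_i(T),\qquad X(T')\sim Y':=\prod_{i\ge1}w_i(T').
\]

\emph{Step 2. An identity in $\G$.}
Number the pairs $(m,\rho)$ by $\nu=1,2,\dots$ in increasing order of $t_m/\rho$. If $(m,\rho)$ has number $\nu$, define a homomorphism $\ell_\nu:\Gamma_0\to\Z$ by $\ell_\nu(\gamma)=L_{t_m}(\gamma/\rho)$. Put $\ell_0=0$. By \eqref{round} and \eqref{apart}, the sequence $\ell_\nu(1/\la)$ is strictly increasing for each $\la\in\cL_0$. Thus the sets
\[
I_\nu(\la)=\{i:\ \ell_{\nu-1}(1/\la)<i\le\ell_\nu(1/\la)\},\qquad\nu\ge1,
\]
partition the positive integers. For $i\in I_\nu(\la)$ and $\rho\in\cR$ we have
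\[
w_i(\la\rho)=\min\{t_m:\ (m,\rho)\text{ has number at least }\nu\}=:\psi_\nu(\rho).
\]
The non-decreasing function $\psi_\nu$ depends on neither $\la$ nor $i$. Consequently $w_i(x^{(\la)})=\psi_\nu(x)$ for all $x\in\G(\cR)$ and $i\in I_\nu(\la)$. Take $\Delta=\ell_\nu-\ell_{\nu-1}$ in \eqref{integer}, so that $\Delta(1/\la)=\#I_\nu(\la)$. Applying first $\tr{\cdot}$ and then $\psi_\nu$, we get
\begin{equation}\label{blockid}
\prod_j\prod_{i\in I_\nu(\la_j)}w_i\big(\tr{P_j}^{(\la_j)}\big)
=\prod_j\prod_{i\in I_\nu(\la'_j)}w_i\big(\tr{P'_j}^{(\la'_j)}\big).
\end{equation}

\emph{Step 3. The spaces $Y$ and $Y'$ are isometric.}
Fix $t>0$, and choose $\nu_0$ such that $\psi_\nu>t$ for all $\nu>\nu_0$. Let $Y_N=\prod_{i\le N}w_i(T)$, and define $Y'_N$ likewise. Expand both by \eqref{factor}. For large $N$, the factors with $\nu\le\nu_0$ cancel in $Y_N/Y'_N$ by \eqref{blockid}, and all the others lie in $\G_{>t}$. Hence $Y_NS=Y'_NS'$ for some $S,S'\in\M_{>t}$.

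Multiplying by a tree in $\M_{>t}$ does not change the finite metric space of $t$-balls. For large $N$, that space is the same for $Y_N$ as for $Y$, and similarly for $Y'$. So the spaces of $t$-balls of $Y$ and $Y'$ are isometric. For $t=1,2,\dots$, the isometries between them form an inverse system of finite non-empty sets. An element of the inverse limit is an isometry from $Y$ onto $Y'$.
\end{proof}

For necessity it remains to deal with the prime numbers. Let $\mu$ be the product of the uniform probability measures on the factors of $X(T)$. The ball \eqref{ball} has measure $\prod_i\#T_{u_i}/\#T$. For a prime $p$ it follows that the limit
\[
\delta_p(T)=\lim_{t\to\infty}\frac1t\max\{-\ord_p\mu(Q):\ Q\text{ a $t$-ball}\}
\]
exists. With the convention $1/\la_{d+1}=0$, it equals
\[
\sum_{j=1}^d\Big(\frac1{\la_j}-\frac1{\la_{j+1}}\Big)\max_{v\text{ of level }j}\ord_p\frac{\#T}{\#T_v}.
\]
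The limit is unchanged if $Q$ is required to lie in a fixed ball, since this restricts only finitely many $u_i$. Clearly $\delta_p(ST)=\delta_p(S)+\delta_p(T)$.

The next proof uses the measure-preserving argument of Cooper and Pignataro \cite{CP}, Falconer and Marsh \cite{FM}, and Xi and Ruan \cite{XR}. It was adapted to carpets, and used to obtain arithmetic obstructions, in \cite{RYZ}.

\begin{lem}\label{lem:prime}
If $X(T)\sim X(T')$, then $\delta_p(T)=\delta_p(T')$ for every prime $p$.
\end{lem}

\begin{proof}
Let $f:X(T)\to X(T')$ be bi-Lipschitz. There is an integer $c$ such that, for $t\ge c$, the image of a $t$-ball lies in a $(t-c)$-ball and is a union of $(t+c)$-balls. Let $N_t(A)$ be the number of $t$-balls meeting $A$. If $A$ is clopen, then it depends on finitely many coordinates, so $N_t(A)=\mu(A)N_t(X(T))$ for all large $t$. The same holds in $X(T')$, and $N_t(f(A))/N_t(A)$ is uniformly bounded away from $0$ and $\infty$. Therefore
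\[
g(Q)=\mu'(f(Q))/\mu(Q)
\]
is bounded on balls. Let $g^*$ be its supremum over all $m$-balls with integer $m\ge c$.

Consider two nested balls, in either space, whose times differ by at most $2c+1$. The ratio of the smaller measure to the larger is a product of boundedly many numbers $\#T_w/\#T_v$. All such ratios thus have a common denominator. It follows that $g(R)/g(Q)$ takes only finitely many values as $Q$ runs over the $m$-balls, $m\ge c$, and $R$ over the $(m+1)$-balls in $Q$. Choose $\eta>0$ so that none of these values lies in $(1,1+\eta)$, and choose $Q$ with $g(Q)>g^*/(1+\eta)$. Then $g(R)\le g(Q)$ for every such $R$. Since $g(Q)$ is a weighted average of the $g(R)$, equality holds for all of them. Repeating the argument, we find that $g$ equals the rational number $g(Q)$ on every $m$-ball inside $Q$, for all large $m$.

For such a ball $R$, the number $g(Q)\mu(R)$ is a sum of measures of $(m+c)$-balls $R'$ of $X(T')$. Hence
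\[
-\ord_p\mu(R)\le\ord_pg(Q)+\max_{R'}\big(-\ord_p\mu'(R')\big).
\]
This gives $\delta_p(T)\le\delta_p(T')$. Applying the same argument to $f^{-1}$ gives equality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tree}}]
Sufficiency is Proposition \ref{prop:suff}. Suppose that $X(T)\sim X(T')$. By Lemma \ref{lem:Phi} and Proposition \ref{prop:rigid},
\[
\cP(T)/\cP(T')=\prod_pp^{\,c_p},
\]
a finite formal product over primes. If $c_p\ne0$, let $U_p$ consist of $p$ points at mutual distance $e^{-1/|c_p|}$. Then $\cP(U_p)=p^{|c_p|}$ and $\delta_p(U_p)=|c_p|$, while $\delta_q(U_p)=0$ for primes $q\ne p$. Put $U=\prod_{c_p<0}U_p$ and $U'=\prod_{c_p>0}U_p$. Then $\cP(TU)=\cP(T'U')$, so Proposition \ref{prop:suff} gives
\[
X(TU)\sim X(T'U')=X(T')\times X(U')\sim X(TU').
\]
By Lemma \ref{lem:prime} and additivity, $\delta_p(U)=\delta_p(U')$. Since $\delta_p(U')-\delta_p(U)=c_p$, every $c_p$ is zero.
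\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:main}}}

Throughout this section $E$ is a perfectly disconnected sponge with matching contacts. We prove that $E\sim X(T_E)$. The coding map $\Pi$ need not be injective, so we regroup the touching pieces. This idea goes back to Rao, Ruan and Xi \cite{RRX} and Xi and Xiong \cite{XX} for self-similar sets; see also \cite{YZ}. Here the regrouping must preserve the future branching of each piece. We may assume that $E$ is not a point.

The \emph{type} of the $t$-ball \eqref{ball} is the sequence of isometry classes of the trees $T_{u_i}$. For $s>t$, the number of $s$-balls of a given type in a $t$-ball depends only on the type of the latter.

For each $1\le j\le d$, a $t$-ball determines a word of length $k_j(t)$ over $\D_j$, which we call its \emph{$j$-th word}. This word gives a cylinder of $\pi_j(E)$. Its $j$-th coordinates give an interval of length $n_j^{-k_j(t)}$, the \emph{$j$-th interval} of the ball. Call two $t$-balls \emph{adjacent} if their cylinders of $\pi_j(E)$ intersect for every $j$. A \emph{$t$-cluster} is a connected component for this relation; we identify it with the union of its balls.

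Adjacent balls have the same type, because contacts match. If $s>t$, adjacent $s$-balls lie in adjacent (possibly equal) $t$-balls. So each $t$-cluster is a union of $s$-clusters.

\begin{lem}\label{lem:cluster}
There are constants $\eta,C,M>0$ such that, for all large $t$, the following hold. The images under $\Pi$ of distinct $t$-clusters are at distance at least $\eta e^{-t}$. Each $t$-cluster has image of diameter at most $Ce^{-t}$, and consists of at most $M$ balls.
\end{lem}

\begin{proof}
Let $\eta$ be the least positive value of $\dist(\pi_j(E),\pi_j(E)+z)$ over $1\le j\le d$ and $z\in\Z^j$. Disjoint cylinders of $\pi_j(E)$ given by words of length $k$ are at distance at least $\eta n_j^{-k}$. Together with \eqref{sides}, this proves the first assertion.

The grid boxes of adjacent balls intersect. Hence any two points in the image of a cluster are joined by a chain in $E$ with steps at most $2\sqrt d\,n_de^{-t}$. Perfect disconnectedness bounds the diameter of the image by $Ce^{-t}$. By \eqref{sides}, this bounds the number of balls.
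\end{proof}

Fix an integer $h$ with $2^h\ge2dM^2$, and write
\[
t'=t+h\la_d,\qquad t''=t'+\la_d .
\]
For $s\in\{t,t'\}$, an \emph{$s$-block of type $x$} is a union of $t''$-clusters which contains the same number of $t''$-balls of each type as does an $s$-ball of type $x$.

\begin{lem}\label{lem:split}
For all large $t$, a $t$-cluster $\cC$ consisting of $r$ balls of type $x$ is a disjoint union of $r$ $t$-blocks of type $x$.
\end{lem}

\begin{proof}
As $\la_1<\dots<\la_d$, we may take $t$ so large that
\begin{equation}\label{windows}
k_j(t'')\le k_{j-1}(t)\qquad(1\le j\le d).
\end{equation}

\emph{Step 1. Adjacency inside one $t$-ball.}
Let $Q$ be a $t$-ball and $t\le s\le t''$. By \eqref{windows}, $Q$ determines $\pi_{j-1}(\omega_i)$ for $i\le k_j(t'')$. An $s$-ball in $Q$ is therefore specified by independent choices: for each $j$ and each $k_j(t)<i\le k_j(s)$, one chooses a child of the fixed vertex $\pi_{j-1}(\omega_i)$. The ranges of $i$ belonging to different $j$ are disjoint.

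In particular, the $j$-th words of two $s$-balls in $Q$ differ only in their $j$-th coordinates. Let $J$ be the set of $j$ for which $\pi_j(E)$ meets $\pi_j(E)+e_j$, where $e_j$ is the $j$-th unit vector. Two $s$-balls in $Q$ are adjacent exactly when their $j$-th intervals are equal or consecutive for $j\in J$, and equal for $j\notin J$.

Call a component for adjacency among the $t'$-balls of $Q$ a \emph{local cluster}. It corresponds to a product of $d$ runs of consecutive intervals, and the $j$-th run has length one if $j\notin J$.

If $j\in J$, then no $v\in\D_{j-1}$ has $n_j$ children. Otherwise take a $t$-ball containing a sequence with $\pi_{j-1}(\omega_i)=v$ for all $i$. It would contain a local cluster with at least $n_j^h>M$ balls.

\emph{Step 2. Splitting the free local clusters.}
Call a local cluster \emph{free} if it is a whole $t'$-cluster. We claim that a free local cluster $\cK$ consisting of $b$ balls of type $y$ is a disjoint union of $b$ $t'$-blocks of type $y$.

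Let $r_1,\dots,r_d$ be the lengths of its runs, so that $b=r_1\cdots r_d$. Number the intervals in each run from left to right. If $r_j>1$, then $j\in J$. By Step 1 there is then a digit $g_j\in\{0,\dots,n_j-1\}$ which does not occur in $Q$ as the $j$-th coordinate at position $k_j(t')+1$. Note that $k_j(t')+1\le k_j(t'')$.

Give each $t''$-ball in $\cK$ a label in $\prod_j\Z/r_j\Z$ as follows. When $r_j>1$, the $j$-th entry is the number of the interval of the run containing the ball's $j$-th interval, increased by one if its $j$-th coordinate at position $k_j(t')+1$ exceeds $g_j$.

Adjacent $t''$-balls have the same label. Indeed, if they lie over the same interval of the $j$-th run, their digits at this position are equal or consecutive, and so lie on the same side of $g_j$. If they lie over the intervals $a$ and $a+1$, their digits are $n_j-1>g_j$ and $0<g_j$, so both entries equal $a+1$. Since $\cK$ is free, each label class is a union of $t''$-clusters.

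For each choice of the children selected between times $t'$ and $t''$, a label class contains exactly one ball. The type of this ball is determined by that choice and by $y$. So each label class is a $t'$-block of type $y$, as claimed.

\emph{Step 3. Most local clusters are free.}
Let $c_y$ be the number of $t'$-balls of type $y$ in a $t$-ball $Q$ of type $x$. Call a $t'$-ball $R\subset Q$ \emph{exposed} if it is adjacent to a $t'$-ball $R'$ in another $t$-ball $Q'$.

In that case, let $j$ be least such that the $j$-th words of $Q$ and $Q'$ differ. By \eqref{windows}, the $j$-th words of $R$ and $R'$ have the same first $j-1$ coordinates. Hence the $j$-th intervals of $Q$ and $Q'$ are distinct, whereas those of $R$ and $R'$ meet. It follows that, at all positions $k_j(t)<i\le k_j(t')$, the $j$-th coordinate is $0$ for one of $R,R'$ and $n_j-1$ for the other. At each of these positions the two vertices are children of the same vertex, and their trees are isometric because contacts match.

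We may therefore switch between $0$ and $n_j-1$ independently at these positions. This produces from $R$ a family of at least $2^h$ balls in $Q$ of the same type. Different exposed balls with the same $j$ and the same extreme digit produce disjoint families. Thus $Q$ contains at most $2d\,2^{-h}c_y$ exposed balls of type $y$.

A local cluster which is not free contains an exposed ball, and has at most $M$ balls, all of one type. Also $\cC$ has at most $M$ balls. So the number $b_y$ of $t'$-balls of type $y$ in $\cC$ lying in non-free local clusters satisfies
\[
b_y\le M^2\cdot2d\,2^{-h}c_y\le c_y .
\]
These $b_y$ balls form a union of $t'$-clusters. By Step 2, the remaining balls of type $y$ form $rc_y-b_y$ disjoint $t'$-blocks of type $y$. Put the $b_y$ balls and $c_y-b_y$ of these blocks into a first group, and put $c_y$ blocks into each of $r-1$ other groups. After this has been done for every $y$, each group is a $t$-block of type $x$.
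\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Take $t_0$ large and put $t_m=t_0+m(h+1)\la_d$, so that $t_m''=t_{m+1}$. Split every $t_m$-cluster by Lemma \ref{lem:split}, and call the resulting sets the \emph{blocks of generation $m$}. A block of generation $m+1$ lies in a $t_{m+1}$-cluster, hence in a block of generation $m$.

In generation $0$ there are as many blocks of each type as there are $t_0$-balls of that type. A block of generation $m$ and type $x$ contains as many blocks of generation $m+1$ and type $y$ as it contains $t_{m+1}$-balls of type $y$. By definition, this is the number of such balls in a $t_m$-ball of type $x$. By induction on $m$, there are therefore bijections from the $t_m$-balls to the blocks of generation $m$ which preserve types and inclusions.

The images under $\Pi$ of the blocks of generation $m$ are non-empty compact sets covering $E$. By Lemma \ref{lem:cluster}, they have diameters at most $Ce^{-t_m}$ and mutual distances at least $\eta e^{-t_{m+1}}$. Taking nested intersections gives a bijection $X(T_E)\to E$. It is bi-Lipschitz because $t_{m+1}-t_m$ is constant.

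Thus $E\sim X(T_E)$, and likewise $E'\sim X(T_{E'})$. The theorem now follows from Theorem \ref{thm:tree}.
\end{proof}

\section{\textbf{Proofs of the corollaries and an example}}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:core}}]
For positive integers $a_1,\dots,a_d$, let $U(a)$ be the tree in which each vertex of level $j-1$ has $a_j$ children. Its branching polynomials are the constants $a_j$. If $T_0$ is the core of $E$, then $T_E=T_0U(b)$, by downward induction on the level. By cancellation, multiplying a tree by $U(a)$ multiplies the multiplicities at level $j$ by $a_j$. So it does not change the core.

(i) The monomials of $P_j$ and $P'_j$ lie in $\G(\cR_j)$, where $\cR_j=\{\la_l/\la_j:l>j\}$. The sets $\cR_j$ are disjoint. If $x\in\G(\cR_j)\cap\G(\cR_l)$ with $j\ne l$, then $F_x$ depends on no variable, so $x=1$ by Lemma \ref{lem:inj}. Hence the Newton polytopes of $P_jP'_j$ and $P_lP'_l$ lie in subspaces of $H\otimes\R$ which meet only in $0$. These two polynomials therefore have no common non-constant factor.

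By Theorem \ref{thm:rigid}, $P_j$ and $P'_j$ now have the same non-constant irreducible factors, with the same multiplicities. Since both are normalized, $a_jP_j=a'_jP'_j$ for some positive integers $a_j,a_j'$. By \eqref{factor}, $T_EU(a)=T_{E'}U(a')$. So the cores are isometric.

(ii) If the cores are isometric, then $\cP(E)/\cP(E')=\prod_j(b_j/b'_j)^{1/\la_j}$. Apply (i) and Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:cancel}}]
By Section 5, $E\times F\sim X(T_ET_F)$ and $E^k\sim X(T_E^k)$, and similarly for $E'$. Theorem \ref{thm:tree} and Lemma \ref{lem:factor} give $\cP(E)\cP(F)=\cP(E')\cP(F)$ in the first case, and $\cP(E)^k=\cP(E')^k$ in the second. In both cases $\cP(E)=\cP(E')$, so $E\sim E'$.
\end{proof}

\begin{exam}\label{ex:res}
Let $\Lambda=\diag(13,13^2,13^4)$, so that $\la_2/\la_1=\la_3/\la_2=2$. Let $x$ be the monomial of the two-point tree with time $2$. We say that $v\in\D_1$ has \emph{shape} $\sum_kc_kx^k$ if, for each $k$, exactly $c_k$ of its children have $2^k$ children, and it has no other children. Put
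\[
A=1-x+x^2,\qquad R_1=(1+x)^2,\qquad R_2=(1+x+x^2)^2 .
\]
Then $R_1A^2=(1+x^3)^2$ and $R_2A^2=(1+x^2+x^4)^2$. Choose $\D,\D'\subset\prod_j\{0,\dots,n_j-2\}$ so that $\D_1$ and $\D'_1$ each have five elements, with the shapes
\begin{align*}
\D:&\quad R_1,\quad 8R_1,\quad R_2,\quad 4R_2,\quad 16R_2;\\
\D':&\quad R_1A^2,\quad 2R_1A^2,\quad R_2A^2,\quad 2R_2A^2,\quad 4R_2A^2 .
\end{align*}
In each list the last shape gives the largest tree. Let $y=[(\tr{R_2}/\tr{R_1})^{(2)}]$ and $B=1+x+(1+x+x^2)y$. Then
\begin{align*}
P_1&=x^{-4}y^{-1}AB,&P_2&=16x^{-4}R_2,&P_3&=2^4,\\
P'_1&=x^{-2}y^{-1}B,&P'_2&=4x^{-8}A^2R_2,&P'_3&=2^8 .
\end{align*}
Hence $P_1^4P_2^2P_3=(P'_1)^4(P'_2)^2P'_3$, and $E\sim E'$ by Theorem \ref{thm:main}.

All the numbers $b_j$ and $b'_j$ equal $1$, while $\#\D=1110$ and $\#\D'=3330$. So the cores differ, and Corollary \ref{cor:core} fails without its assumption on the ratios. Moreover $\#\D_2=225$ and $\#\D'_2=75$. Thus the major projections $\pi_2(E)$ and $\pi_2(E')$ of these Lipschitz equivalent sponges have different box dimensions.
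\end{exam}

\begin{thebibliography}{99}

\bibitem{BK} A. Banaji and I. Kolossv\'ary, \emph{Intermediate dimensions of Bedford--McMullen carpets with applications to Lipschitz equivalence}, Adv. Math. \textbf{449} (2024); arXiv:2111.05625.

\bibitem{CP} D. Cooper and T. Pignataro, \emph{On the shape of Cantor sets}, J. Differential Geom. \textbf{28} (1988), 203--221.

\bibitem{FM} K. J. Falconer and D. T. Marsh, \emph{On the Lipschitz equivalence of Cantor sets}, Mathematika \textbf{39} (1992), 223--233.

\bibitem{HRWX} L.-Y. Huang, H. Rao, Z.-Y. Wen and Y.-L. Xu, \emph{Box-counting measure of metric spaces}, preprint, 2021.

\bibitem{KP} R. Kenyon and Y. Peres, \emph{Measures of full dimension on affine-invariant sets}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 307--323.

\bibitem{LLM} B. Li, W. Li and J. J. Miao, \emph{Lipschitz equivalence of McMullen sets}, Fractals \textbf{21} (2013).

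\bibitem{Olsen} L. Olsen, \emph{Self-affine multifractal Sierpinski sponges in $\R^d$}, Pacific J. Math. \textbf{183} (1998), 143--199.

\bibitem{RRW} H. Rao, H.-J. Ruan and Y. Wang, \emph{Lipschitz equivalence of self-similar sets: algebraic and geometric properties}, arXiv:1303.0370.

\bibitem{RRX} H. Rao, H.-J. Ruan and L.-F. Xi, \emph{Lipschitz equivalence of self-similar sets}, C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 191--196.

\bibitem{RXZ} H. Rao, Y.-L. Xu and Y. Zhang, \emph{Point-wise doubling indices of measures and its application to bi-Lipschitz classification of Bedford--McMullen carpets}, arXiv:2501.02426.

\bibitem{RYZ} H. Rao, Y.-M. Yang and Y. Zhang, \emph{Invariance of multifractal spectrum of uniform self-affine measures and its applications}, arXiv:2005.07451.

\bibitem{XR} L.-F. Xi and H.-J. Ruan, \emph{Lipschitz equivalence of self-similar sets satisfying the strong separation condition} (in Chinese), Acta Math. Sinica (Chin. Ser.) \textbf{51} (2008), 493--500.

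\bibitem{XX} L.-F. Xi and Y. Xiong, \emph{Self-similar sets with initial cubic patterns}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 15--20.

\bibitem{YZ} Y.-M. Yang and Y. Zhang, \emph{Lipschitz classification of Bedford--McMullen carpets with uniform horizontal fibers}, arXiv:2007.11397.

\bibitem{ZH} Y. Zhang and L.-Y. Huang, \emph{Relations between topological and metrical properties of self-affine Sierpi\'nski sponges}, arXiv:2011.10929.

\end{thebibliography}

\end{document}
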